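\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ad}[1]{\overline{#1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Hilbert irreducibility in isogeny classes]{Hilbert irreducibility in isogeny classes for noncongruence modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field. We prove that, for all but finitely many primes $\ell$, the map from a given noncongruence modular curve to its congruence closure has irreducible fibers at all points $\ell$-isogenous to $E$. For isogenies of composite degree, we bound the prime powers which can divide the degree when the fiber is reducible. The proof combines the Kronecker congruence with the arithmetic Hodge index theorem. As an application, we obtain an open image theorem for local systems at points of unbounded degree.
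\end{abstract}

\maketitle

\section{Introduction}

Let $Y \to \mathbb{P}^1$ be a cover of curves defined over a number field $K$. Hilbert's irreducibility theorem states that the fiber above $x$ is irreducible for all $x \in \mathbb{P}^1(K)$ outside a thin set. It gives no information when $x$ runs through a prescribed sequence of algebraic points of growing degree.

Such sequences have mostly been studied on algebraic groups. Dvornicich and Zannier \cite{DZ} proved an irreducibility theorem for covers of tori at roots of unity, in which the only obstruction comes from isogenies. Zannier \cite{Zan} conjectured an analogue for the torsion points of abelian varieties. Related theorems for finitely generated groups of points are due to Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}, and for torsion fields to Bary-Soroker, Fehm and Petersen \cite{BFP}.

On the $j$-line, the natural sequences to consider are the isogeny classes, and the part of the isogenies is played by the congruence modular curves. The fibers of these curves above a non-CM isogeny class are described by Serre's open image theorem \cite{Se72}. However, most subgroups $\Gamma$ of finite index in $\SL_2(\Z)$ are not congruence subgroups. Indeed, by Belyi's theorem \cite{Bel}, every curve over $\overline{\Q}$ is of the form $X_\Gamma$. The Galois action on the fibers of such a curve is not described by torsion points (see Chen \cite{Chen} for a moduli interpretation), and Serre's theorem does not apply.

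\subsection{Main results}

Let $\Gamma \leq \SL_2(\Z)$ be a subgroup of finite index containing $-I$, and let $\Gamma^c$ be the smallest congruence subgroup containing it. Fix models of the maps
\[
X_\Gamma \xrightarrow{\ \pi\ } X_{\Gamma^c} \xrightarrow{\ j\ } \mathbb{P}^1
\]
over a number field $K \subset \CC$, and let $E/K$ be a non-CM elliptic curve. We say that a point $x$ of a modular curve is \emph{$n$-isogenous to $E$} if $j(x) = j(E/C)$ for a cyclic subgroup $C \leq E(\Kbar)$ of order $n$. The problem is whether $\pi^{-1}(x)$ is irreducible over $K(x)$ once $n$ is large. We settle it for prime degrees.

\begin{theorem}\label{thm:prime}
For all but finitely many primes $\ell$, every point $y \in X_\Gamma(\Kbar)$ which is $\ell$-isogenous to $E$ satisfies
\[
[K(y) : K(\pi(y))] = \deg \pi.
\]
\end{theorem}

No assumption is made on the monodromy group of $\pi$, on the field $K$, or on the reduction of $E$.

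Theorem \ref{thm:prime} is a special case of an inequality which holds in all degrees. Call $n$ \emph{exceptional} if $\pi^{-1}(x)$ is reducible over $K(x)$ for some $x \in X_{\Gamma^c}(\Kbar)$ which is $n$-isogenous to $E$. Let $T$ be the set of primes $q$ lying below a place of good ordinary reduction at which $E[q]$ is tamely ramified, and put
\[
\tau(n) = \sum_{q \mid n,\ q \in T} \frac{\log q}{q}.
\]
Given a finite set of primes $S$, we write $n_S$ for the largest divisor of $n$ supported on $S$.

\begin{theorem}\label{thm:general}
There exist a finite set of primes $S$ and a constant $c$ such that, if $n$ is exceptional, then every prime power $Q$ dividing $n$ satisfies
\begin{equation}\label{eq:main}
\log Q \leq c \, \bigl(1 + \log n_S + \tau(n)\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:composite}
Let $\mathcal{N}$ be the set of exceptional integers coprime to the primes of $S$.
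\begin{enumerate}
\item For each $m$, only finitely many $n \in \mathcal{N}$ have at most $m$ distinct prime factors.
\item There exists $\delta > 0$ such that $\#\{n \in \mathcal{N} : n \leq B\} = O(B^{1-\delta})$.
\item If $\sum_{q \in T,\, q \leq B} (\log q)/q = o(\log B)$, then $\mathcal{N}$ is finite.
\end{enumerate}
\end{corollary}

We do not prove that the set of all exceptional $n$ is finite. The hypothesis in (3) is of Wieferich type: one expects a prime $q$ to lie in $T$ with probability $O(1/q)$, but we cannot prove this. Moreover, \eqref{eq:main} says nothing about degrees supported on $S$.

As an application, we obtain an open image theorem for local systems on modular curves.

\begin{theorem}\label{thm:open}
Let $N \geq 3$, suppose that $\zeta_N \in K$, and let $\rho : \pi_1(Y(N)_K) \to \GL_m(\Z_r)$ be a continuous representation, for some prime $r$. Suppose that the Lie algebra of $\rho(\pi_1(Y(N)_{\Kbar}))$ has no quotient isomorphic to $\mathfrak{sl}_2(\Q_r)$. Then, for all but finitely many primes $\ell$ and all $x \in Y(N)(\Kbar)$ which are $\ell$-isogenous to $E$, the group $\rho(G_{K(x)})$ is open in the image of $\rho$, with index bounded independently of $\ell$ and $x$.
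\end{theorem}

\subsection{Neighboring fibers}

We make no attempt to compute the Galois action on the fibers, and use only the orbits of Galois and inertia groups on cyclic subgroups of $E$. A reducible fiber provides an \'etale cover $P$ of a congruence modular curve, together with a Galois-equivariant choice of a point $s(C) \in P$ above each conjugate of $E/C$.

Let $Q$ be the exact power of a prime $p$ dividing $n$, and consider pairs of subgroups $C_1 \neq C_2$ with $pC_1 = pC_2$. The pairs $(s(C_1), s(C_2))$ form a divisor $D$ on a curve $W$, which is connected because $P$ has no congruence subcover. Modulo $p$, the curves $E/C_1$ and $E/C_2$ usually coincide. The reduction of $W$ therefore has a diagonal part, and inertia forces almost all of $D$ to lie on it. The Hodge index theorem bounds this imbalance in terms of the self-intersection of $D$. Per point of $D$, the imbalance has size $\log Q$, while the self-intersection is controlled by the right side of \eqref{eq:main}.

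\subsection{Connections to other work}

The use of arithmetic intersection theory to show that covers cannot split along a divisor goes back to Ihara \cite{Ih} and Bost \cite{Bost}, and $p$-adic domains were brought into this method by Bost and Chambert-Loir \cite{BCL}. Our argument is a quantitative form of this principle.

The connectedness of $W$ is a variant of Ihara's lemma \cite{Rib}. Its proof follows Serre's argument in \cite{Th} and the refinement used by Calegari, Dimitrov and Tang \cite{CDT} for the unbounded denominators conjecture.

The closest irreducibility results that we know of on modular curves concern abelian covers and CM points: Cornut \cite{Cor} and Vatsal \cite{Vat} prove indivisibility statements for Heegner points by reducing at supersingular primes. Finally, Cadoret and Tamagawa \cite{CT} prove an open image theorem for points of bounded degree on a curve, whereas the points in Theorem \ref{thm:open} have degree $\gg \ell$.

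\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the facts that we need about intersection theory and local monodromy. In Section \ref{sec:independence}, we prove the group-theoretic statement behind the connectedness of $W$. Section \ref{sec:hodge} contains the intersection calculation, and Section \ref{sec:proofs} deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

For $N \geq 3$, we denote by $Y(N)$ the geometrically connected curve over $\Z[1/N, \zeta_N]$ which classifies elliptic curves with a basis of the $N$-torsion of Weil pairing $\zeta_N$, and by $X(N)$ its smooth compactification. The geometric monodromy group of the torsion of the universal curve is the closure $\widehat{\Gamma}(N)$ of $\Gamma(N)$ in $\SL_2(\widehat{\Z})$.

\subsection{Adelic divisors}

Let $V$ be a smooth, projective, geometrically connected curve over a number field $F$. For each place $v$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, put $w_v = [F_v : \Q_v]/[F : \Q]$, and let $V_v$ be the complex or Berkovich analytification of $V$ over $\CC_v$.

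An \emph{adelic divisor} $\ad{D} = (D, (g_v))$ is a $\Q$-divisor $D$ with a Galois-invariant Green function $g_v$ on each $V_v$, behaving like $-\log|t|_v$ at a simple point of $D$ with local parameter $t$. We require $g_v$ to be smooth away from $D$ if $v$ is infinite, piecewise affine if $v$ is finite, and induced by a single model for almost all $v$. Its curvature $c_1(\ad{D})_v$ is a signed measure supported on the closure of $\{g_v \neq 0\}$.

Adelic divisors have a symmetric intersection pairing which satisfies the projection formula; see \cite{Zh}. If $D$ and $D'$ have disjoint supports, then
\begin{equation}\label{eq:pairing}
\ad{D} \cdot \ad{D}{}' = \sum_v w_v \Bigl( g_v(D') + \int g'_v \, c_1(\ad{D})_v \Bigr).
\end{equation}
At a finite place, we have
\begin{equation}\label{eq:dirichlet}
\int g'_v \, c_1(\ad{D})_v = g'_v(D) - \langle g_v, g'_v \rangle,
\end{equation}
where $\langle \cdot, \cdot \rangle$ is the Dirichlet form, that is, the integral of the product of the slopes over a sufficiently large skeleton. Pullback by a finite map multiplies this form by the degree.

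\begin{theorem}[Faltings \cite{Fal}, Hriljac \cite{Hri}]\label{thm:hodge}
The intersection pairing is negative semidefinite on adelic divisors of degree zero. In particular, any two such divisors satisfy $(\ad{D} \cdot \ad{D}{}')^2 \leq \ad{D}{}^2 \, \ad{D}{}'^{2}$.
\end{theorem}

\subsection{Covers of discs}

Given a disc $U$ over $\CC_q$ with center $b$, we write $\pi_1(U)$ for the group classifying its finite \'etale covers, based at $b$. The connected components of such a cover correspond to the orbits of $\pi_1(U)$ on the fiber above $b$.

\begin{theorem}[Dwork--Robba \cite{DwR}, L\"utkebohmert \cite{Lut}]\label{thm:disc}
Let $q$ be a prime and let $e \geq 1$. There exists $\varepsilon > 0$ such that every finite \'etale cover of degree at most $e$ of a disc of radius $r$ over $\CC_q$ splits over the concentric disc of radius $\varepsilon r$.
\end{theorem}

\subsection{Orbits of inertia}\label{sec:inertia}

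Let $M \geq 3$, and let $b \in Y(M)(K)$ have underlying curve $E$. Let $q \nmid 2M$ be unramified in $K$, and fix an embedding $\Kbar \to \CC_q$ at which $E$ has good reduction. Denote by $I \leq G_K$ the inertia group, and by $t$ a coordinate on the residue disc of $b$ with $t(b) = 0$. We set
\[
r_0 = 1, \qquad r_i = q^{-i-1} \ \ (i \geq 1), \qquad U_i = \{|t| < r_i\}.
\]
Both $I$ and $\pi_1(U_0)$ act on the torsion of $E$, trivially on the part prime to $q$. Let $\Omega$ be the projective line of the Tate module $T_qE$, with its invariant probability measure.

\begin{lemma}\label{lem:inertia}
If the reduction is supersingular, then $I$ is transitive on $\Omega$. If it is ordinary, then the following hold.
\begin{enumerate}
\item There is a subset of $\Omega$ of measure $1 - 2/(q+1)$ which lies in a single orbit of $I$, and whose associated cyclic subgroups meet the formal group trivially.
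\item For $u \in \pi_1(U_i)$, the set $\{L \in \Omega : uL \notin IL\}$ has measure at most $2q^{-i}/(q+1)$. It is empty if $E[q]$ is wildly ramified.
\end{enumerate}
\end{lemma}

\begin{proof}
In the supersingular case, the formal group has height $2$ over an unramified base. The points of exact order $q^k$ are then the roots of an Eisenstein polynomial, so $I$ permutes them transitively.

Suppose that the reduction is ordinary, and take a basis of $T_qE$ whose first vector comes from the formal group. Then $I$ acts by matrices $\begin{bsmallmatrix} a & c \\ 0 & 1 \end{bsmallmatrix}$, and every $a \in \Z_q^\times$ occurs. Choose the second basis vector so that some element with $a = -1$ is diagonal. The commutator of $\begin{bsmallmatrix} a & c \\ 0 & 1 \end{bsmallmatrix}$ with this element is $\begin{bsmallmatrix} 1 & 2c \\ 0 & 1 \end{bsmallmatrix}$. As the image of $I$ is closed, it therefore contains all matrices $\begin{bsmallmatrix} a & 0 \\ 0 & 1 \end{bsmallmatrix}$. If $E[q]$ is wildly ramified, then some $c$ is a unit, and the image also contains all upper unipotent matrices. In either case, the lines $[z : 1]$ and $[z' : 1]$ lie in the same orbit whenever $|z| = |z'|$. The set $\{|z| = 1\}$ gives (1).

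By Serre--Tate theory \cite{Katz}, the $q$-adic Tate module of the universal curve over $U_0$ is the Kummer extension attached to $1 + t$, for a suitable choice of $t$. This function is a $q^i$-th power on $U_i$. Hence $u$ acts by $z \mapsto z + c$, with $|c| \leq q^{-i}$. If $|z + c| \neq |z|$, then $|z| < |c|$ or $|z + c| < |c|$. Each of these conditions defines a set of measure $|c|/(q+1)$, and (2) follows.
\end{proof}

\section{Independence of neighboring covers}\label{sec:independence}

Let $N \geq 3$ and let $G$ be a finite group. We call a homomorphism $\theta : \Gamma(N) \to G$ \emph{purely noncongruence} if it maps every congruence subgroup of $\Gamma(N)$ onto $G$.

For a prime $p \nmid N$, let $\widetilde{\Gamma}$ be the kernel of $\SL_2(\Z[1/p]) \to \SL_2(\Z/N\Z)$. It acts on the tree of $\SL_2(\Q_p)$, and $\Gamma(N)$ is the stabilizer of a vertex $o$. As $\widetilde{\Gamma}$ is dense in $\SL_2(\Q_p)$, it is transitive on ordered pairs of even vertices at distance $2$. Moreover, by \cite[Chapter II, \S 1.4]{Trees}, we have
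\begin{equation}\label{eq:amalgam}
\widetilde{\Gamma} = \Gamma(N) *_{\Gamma_0} \Gamma',
\end{equation}
where $\Gamma'$ is the stabilizer of a neighbor of $o$ and $\Gamma_0 = \Gamma(N) \cap \Gamma'$. By the congruence subgroup property \cite{Men, Se70}, every subgroup of finite index in $\widetilde{\Gamma}$ contains a principal congruence subgroup of level prime to $p$.

\begin{lemma}\label{lem:independence}
Let $\theta : \Gamma(N) \to G$ be purely noncongruence, and let $p \nmid 6N|G|$. Let $\gamma \in \widetilde{\Gamma}$ move $o$ to distance $2$, and let $\Lambda$ be a congruence subgroup of $\Gamma(N) \cap \gamma \Gamma(N) \gamma^{-1}$. Then the map
\[
\Lambda \to G \times G, \qquad \lambda \mapsto \bigl(\theta(\lambda), \theta(\gamma^{-1} \lambda \gamma)\bigr)
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose not. Both projections are surjective. By Goursat's lemma, there are therefore a simple quotient $J$ of $G$ and purely noncongruence homomorphisms $\theta_1, \theta_2 : \Gamma(N) \to J$ such that $\theta_1(\lambda) = \theta_2(\gamma^{-1}\lambda\gamma)$ on $\Lambda$.

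Consider homomorphisms from congruence subgroups to $J$, and identify two of them if they differ by an automorphism of $J$ on some smaller congruence subgroup. The group $\widetilde{\Gamma}$ acts on these classes by conjugation, and $\Gamma(N)$ fixes $[\theta_1]$ and $[\theta_2]$. We may thus set $[\theta_i]_{\delta o} = \delta \cdot [\theta_i]$ for $\delta \in \widetilde{\Gamma}$. By transitivity, $[\theta_1]_\nu = [\theta_2]_{\nu'}$ for all even vertices $\nu, \nu'$ at distance $2$. Any two such vertices are at distance $2$ from a third, so $[\theta_1]_\nu = [\theta_1]_{\nu'}$. Hence $\widetilde{\Gamma}$ fixes $[\theta_1]$.

For each $\delta \in \widetilde{\Gamma}$, there is then a unique $a(\delta) \in \Aut(J)$ such that $\theta_1(\delta\lambda\delta^{-1}) = a(\delta)(\theta_1(\lambda))$ on a congruence subgroup. The map $a$ is a homomorphism, and on $\Gamma(N)$ it is conjugation by $\theta_1$. By the congruence subgroup property, $a$ becomes trivial after replacing $N$ by a multiple prime to $p$. It follows that $J$ is abelian. We write $J = \Z/r\Z$, with $r \neq p$, and $\chi = \theta_1$.

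Let $\Gamma'_+ \leq \Gamma_0$ be the kernel of the surjection $\Gamma' \to \SL_2(\FF_p)$. As $\delta$ varies in $\Gamma'$, we obtain finitely many characters $\lambda \mapsto \chi(\delta\lambda\delta^{-1}) - \chi(\lambda)$ of $\Gamma'_+$, each vanishing on a congruence subgroup. The $p$-adic closure of $\Gamma'_+$ is a pro-$p$ group, so all of them vanish after replacing $N$ by a further multiple prime to $p$. Since $H^2(\SL_2(\FF_p), \Z/r\Z) = 0$ for $p \geq 5$, the restriction of $\chi$ to $\Gamma'_+$ now extends to a character $\chi'$ of $\Gamma'$. The character $\eta = \chi' - \chi$ of $\Gamma_0$ factors through a Borel subgroup of $\SL_2(\FF_p)$, and hence through $\FF_p^\times$.

We claim that $\eta = 0$. The curve $\Gamma_0 \backslash \HH$ classifies points of $Y(N)$ together with a subgroup of order $p$, and its maps to $\Gamma(N) \backslash \HH$ and $\Gamma' \backslash \HH$ extend to the modular models over $\overline{\Z}_p$. The covers defined by $\chi$ and $\chi'$ are cyclic of degree prime to $p$, so they extend to \'etale covers of these smooth models \cite[Expos\'e XIII]{SGA}. The cover defined by $\eta$ thus extends to an \'etale cover of the model of $\Gamma_0 \backslash \HH$. On the other hand, over the ordinary locus where the subgroup is \'etale, it reduces to the subcover of the Igusa curve defined by $\eta$. The Igusa curve is totally ramified at the supersingular points \cite[Chapter 12]{KM}, which proves the claim.

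By \eqref{eq:amalgam}, the characters $\chi$ and $\chi'$ glue to a character of $\widetilde{\Gamma}$. This vanishes on a congruence subgroup, contradicting the fact that $\chi$ is purely noncongruence.
\end{proof}

\section{Reducible fibers and the Hodge index theorem}\label{sec:hodge}

In this section, we prove the following form of Theorem \ref{thm:general}.

\begin{theorem}\label{thm:core}
Let $N \geq 3$, and let $\widetilde{P} \to X(N)$ be an \'etale Galois cover defined by a purely noncongruence homomorphism $\Gamma(N) \to G$. Suppose that $\zeta_N$, the cover and the action of $G$ are defined over $K$. Then there exist $S$ and $c$ with the following property. If $x \in X(N)(\Kbar)$ is $n$-isogenous to $E$ and the fiber of $\widetilde{P}$ above $x$ is reducible over $K(x)$, then \eqref{eq:main} holds for all prime powers $Q$ dividing $n$.
\end{theorem}

\subsection{The curve $W$ and the divisor $D$}

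A finite extension of $K$ preserves reducibility and changes $T$ by a finite set. By Serre's theorem \cite{Se72}, we may therefore assume that, for some multiple $M$ of $N$, the points of $E[M]$ are rational and the adelic Galois image of $E$ contains $\widehat{\Gamma}(M)$. Let $b \in Y(M)(K)$ be a point with underlying curve $E$, and let $\mu$ be the degree of $j$ on $X(M)$.

Let $S$ be a finite set containing the primes which are less than $17$, divide $M|G|$, ramify in $K$, or lie below a place of bad reduction of $E$. Enlarge it so that $\widetilde{P}$ extends to an \'etale $G$-cover of $X(N)$ over $\mathcal{O}_K[1/S]$. At a finite place not above $S$, we write $\equiv$ for equality of reductions.

Let $x$ be as in Theorem \ref{thm:core}. For some proper subgroup $H < G$, the cover $P = \widetilde{P}/H$ has a $K(x)$-point $y$ above $x$. Let $d \geq 2$ be the degree of $P \to X(N)$. The inequality \eqref{eq:main} is trivial for powers of primes in $S$. We therefore fix a prime $p \notin S$ dividing $n$, and let $Q$ be the exact power of $p$ dividing $n$.

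An \emph{$n$-structure} on an elliptic curve $A$ is a pair $\xi = (C, \alpha)$, where $C$ is a cyclic subgroup of order $n$ and $\alpha$ is a basis of $(A/C)[N]$. The group $\GL_2(\widehat{\Z})$ acts on the $n$-structures of $E$. For $q \notin S$, the factor $\GL_2(\Z_q)$ only changes the $q$-part of $C$. Write $x = (E/C_0, \alpha_0)$ and $\xi_0 = (C_0, \alpha_0)$. The stabilizer of $\xi_0$ in $G_K$ fixes $y$, so we can define a map
\[
s : G_K \xi_0 \to P(\Kbar), \qquad s(\sigma \xi_0) = \sigma y.
\]
The point $s(C, \alpha)$ lies above $(E/C, \alpha)$. If $I$ is the inertia group at a finite place not above $S$, then
\begin{equation}\label{eq:inertia}
s(\sigma \xi) \equiv s(\xi) \qquad \text{for all } \sigma \in I.
\end{equation}

Choose $g \in \SL_2(\Z_p)$ which fixes $pC_0$ but not $C_0$, and let $Z$ be the orbit of $(\xi_0, g\xi_0)$ under $\widehat{\Gamma}(M)$. For $q \notin S$, the $q$-part of either subgroup is uniformly distributed as the pair varies in $Z$. The set $Z$ is the fiber above $b$ of a connected congruence cover $\varphi : V \to X(M)$ over $\Kbar$. A non-cuspidal point of $V$ carries an elliptic curve $A$ and two $n$-structures $(C_1, \alpha_1)$, $(C_2, \alpha_2)$ which differ only at $p$, with $C_1 \neq C_2$ and $pC_1 = pC_2$. Let $f_i : V \to X(N)$ send this point to $(A/C_i, \alpha_i)$, and set
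\[
W = f_1^* P \times_V f_2^* P.
\]
The map $\beta : W \to V$ is \'etale of degree $d^2$. We denote by $y_1, y_2 : W \to P$ the projections.

\begin{lemma}\label{lem:connected}
The curve $W$ is geometrically connected.
\end{lemma}

\begin{proof}
The period lattices of $A/C_1$ and $A/C_2$ are distinct, both contain that of $A/pC_1$ with index $p$, and their level structures agree. We may thus write $V(\CC) = \Lambda \backslash \HH^*$ in such a way that $f_1$ is induced by the identity and $f_2$ by $\gamma^{-1}$, with $\Lambda$ and $\gamma$ as in Lemma \ref{lem:independence}. By that lemma, $\Lambda$ is transitive on $(G/H)^2$.
\end{proof}

We regard $Z$ as a divisor on $V$, and lift it to the divisor
\[
D = \sum_{z = (\xi_1, \xi_2) \in Z} \bigl(z, s(\xi_1), s(\xi_2)\bigr)
\]
on $W$. From now on, we work over a number field $F \supseteq K$ over which all these curves, maps and points are defined.

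\subsection{The self-intersection of $D$}

We first make $b$ into an adelic divisor $\ad{b}$. At an infinite place, we fix a Green function supported in a simply connected neighborhood of $b$ containing no cusp. At a finite place, we take $\log^+(r_v/|t_v|)$ on a disc $\{|t_v| < r_v\}$ centered at $b$, extended by zero. If $v$ is not above $S$, this disc is the residue disc.

If $v$ lies above $q \in S$, we start from a fixed disc on which the prime-to-$q$ torsion of the universal curve is constant. Such a disc exists because, near $b$, the universal curve either has constant good reduction, or is a Tate curve whose parameter is a constant times a $1$-unit. We apply Theorem \ref{thm:disc} a total of $\ord_q(nN)$ times with $e = q^4$, which makes the $nN$-torsion constant and splits $V$. We then apply it once with $e = |G|^2$. This gives a disc over which $W \to X(M)$ splits, and whose radius satisfies $|\log r_v| \ll 1 + \ord_q(n)$.

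Multiplying $r_v$ by $\varepsilon$ adds $w_v \log \varepsilon$ to $\ad{b}{}^2$. Hence
\begin{equation}\label{eq:b}
|\ad{b}{}^2| \leq c_0 (1 + \log n_S),
\end{equation}
where $c_0$ is independent of $n$, $x$ and $p$. We put $\ad{Z} = \varphi^* \ad{b}$, so that $\ad{Z}{}^2 = |Z| \, \ad{b}{}^2$.

\begin{lemma}\label{lem:horizontal}
There is an adelic divisor $\ad{D} = (D, (g_v))$ such that $\beta_* \ad{D} = \ad{Z}$ and
\[
\ad{D}{}^2 \geq \ad{Z}{}^2 - 9 \, |Z| \, \tau(n).
\]
For $v \mid p$, the function $g_v$ vanishes outside the connected components of the preimage of the residue disc of $b$ which meet $D$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is infinite, lies above $S$, or does not divide $n$. Then $W$ splits over the neighborhood of $b$ chosen above. We let $g_v$ be the pullback of the Green function of $\ad{b}$ on the sheets through $D$, and zero elsewhere.

Suppose now that $v$ lies above a prime $q \mid n$ with $q \notin S$. We use the notation of Section \ref{sec:inertia}, and choose $h$ such that $W$ splits over $U_h$. Define a locally constant function $m_i$ on the preimage of $U_i$ in $W$ as follows: on a connected component, $m_i$ is the proportion of its points above $b$ which belong to $D$. Put
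\[
\lambda_i = \log^+ \frac{r_i}{|t|} - \log^+ \frac{r_{i+1}}{|t|} \ \ (i < h), \qquad \lambda_h = \log^+ \frac{r_h}{|t|}, \qquad g_v = \sum_{i=0}^{h} m_i \lambda_i.
\]
As $\lambda_i$ vanishes outside $U_i$, the function $g_v$ is a piecewise affine Green function for $D$, with the stated support. On the fiber above $b$, the function $m_i$ is the average under $\pi_1(U_i)$ of the indicator function of $D$. Thus $\beta_* m_i = 1$, and $\beta_* \ad{D} = \ad{Z}$.

Let $\ad{D}{}' = \beta^* \ad{Z} - \ad{D}$, so that $\ad{D}{}^2 = \ad{Z}{}^2 - \ad{D} \cdot \ad{D}{}'$. The places of the first kind contribute zero to $\ad{D} \cdot \ad{D}{}'$ in \eqref{eq:pairing}. At a place of the second kind, we have $g'_v = \sum_i (1 - m_i)\lambda_i$, and the functions $\lambda_i$ have non-zero slope on disjoint segments. Consider a component of degree $e$ above $U_i$, with $i < h$. It contributes $e \, m_i (1 - m_i) \log(r_i/r_{i+1})$ to each of $g_v(D')$, $g'_v(D)$ and $\langle g_v, g'_v \rangle$. The components above $U_h$ contribute nothing. By \eqref{eq:dirichlet}, the local term of $\ad{D} \cdot \ad{D}{}'$ is therefore
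\begin{equation}\label{eq:loss}
\sum_{i < h} \log \frac{r_i}{r_{i+1}} \int_{\pi_1(U_i)} \#\{w \in D : uw \notin D\} \, du.
\end{equation}

Above $U_0$, the reductions of $y_1$ and $y_2$ take finitely many values, and so are locally constant. Moreover, as $P \to X(N)$ is \'etale over $\mathcal{O}_K[1/S]$, a point of $P$ is determined by its reduction and its image in $X(N)$. If $w \in D$ lies above $(\xi_1, \xi_2)$, it follows that $uw \in D$ as soon as $s(u\xi_1) \equiv s(\xi_1)$ and $s(u\xi_2) \equiv s(\xi_2)$. By \eqref{eq:inertia}, this holds if $u\xi_1 \in I\xi_1$ and $u\xi_2 \in I\xi_2$.

Lemma \ref{lem:inertia} now shows that the integrand in \eqref{eq:loss} vanishes if $q \notin T$, and is always at most $4q^{-i}|Z|/(q+1)$. Thus \eqref{eq:loss} is at most
\[
\frac{4 |Z| \log q}{q+1} \Bigl( 2 + \frac{1}{q-1} \Bigr) \leq 9 \, |Z| \, \frac{\log q}{q}.
\]
Since $\sum_{v \mid q} w_v = 1$, the result follows.
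\end{proof}

\subsection{A vertical divisor at $p$}

Let $v \mid p$. We construct a function on $W_v$ which detects the locus $y_1 \equiv y_2$.

\begin{lemma}\label{lem:psi}
There is a piecewise affine function $\psi_v : V_v \to [0, \log Q]$ with the following properties.
\begin{enumerate}
\item We have $\langle \psi_v, \psi_v \rangle \leq \frac{1}{6} \mu |Z| \log Q$.
\item If $A$ has ordinary or multiplicative reduction, then $\psi_v \in \Z \log p$, and $\psi_v = \log Q$ when $C_1$ and $C_2$ meet the formal group trivially.
\item Wherever $\psi_v > 0$, we have $f_1 \equiv f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a non-cuspidal point of $V_v$, let $\phi_i : A \to A/C_i$ be the quotient map. Let $\omega$ and $\omega_i$ generate the invariant differentials of the semistable models of $A$ and $A/C_i$, and put $\delta_i = -\log |\phi_i^* \omega_i / \omega|_v$. Using the dual isogeny, we see that $0 \leq \delta_i \leq \log Q$. If the reduction is ordinary or multiplicative, then $e^{\delta_i}$ is the order of the intersection of $C_i$ with the formal group. Hence
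\[
\psi_v = \log Q - \max(\delta_1, \delta_2)
\]
satisfies (2).

The ratio of discriminants $u_i = \Delta(A/C_i, \omega_i)/\Delta(A, \phi_i^* \omega_i)$ is a rational function on $V$. Since $\log |\Delta(A, \omega)|_v = -\log^+ |j(A)|_v$, we have
\[
12 \, \delta_i = \log^+ |j(A)|_v - \log^+ |j(A/C_i)|_v - \log |u_i|_v.
\]
Thus $\delta_i$ is piecewise affine and, being bounded, extends to the cusps. Its curvature is the difference of two positive measures of mass $\mu |Z|/12$. By \eqref{eq:dirichlet}, it follows that $\langle \delta_i, \delta_i \rangle \leq \frac{1}{12} \mu |Z| \log Q$. At almost every point of a skeleton, the slope of $\psi_v$ is that of $-\delta_1$ or $-\delta_2$, which gives (1).

For (3), put $A_0 = A/pC_1$. Then $A/C_i = A_0/H_i$ with $H_i$ of order $p$, and both level structures come from the same basis of $A_0[N]$. If the reduction is supersingular, both $H_i$ reduce to the kernel of Frobenius. Otherwise, since $C_i$ is cyclic, $H_i$ lies in the formal group only when $\delta_i = \log Q$, which is excluded by $\psi_v > 0$. In the ordinary case, both $H_i$ then reduce to the unique \'etale subgroup of order $p$. In the multiplicative case, let $\mathbf{q}$ be the Tate parameter of $A_0$. The parameter of $A_0/H_i$ is $\zeta_i^N \mathbf{q}^{1/p}$, for some $p$-th root of unity $\zeta_i$. The two level structures have the same coordinates in the bases $(\zeta_N, \zeta_i \mathbf{q}^{1/Np})$, so the two points reduce to the same cusp.
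\end{proof}

Above $\{\psi_v > 0\}$, the pair $(y_1, y_2)$ reduces into $P \times_{X(N)} P$, in which the diagonal is open and closed. The locus $y_1 \equiv y_2$ is therefore open and closed in $\beta^{-1}\{\psi_v > 0\}$, and has degree $d$ over $\{\psi_v > 0\}$. Let $\Psi_v$ be equal to $\psi_v \circ \beta$ on this locus, and to zero elsewhere. These functions, for $v \mid p$, define an adelic divisor $\ad{\Psi}$ on $W$ whose underlying divisor is zero. We have $\beta_* \Psi_v = d\psi_v$ and $\langle \Psi_v, \Psi_v \rangle = d \langle \psi_v, \psi_v \rangle$, so that
\begin{equation}\label{eq:energy}
-\ad{\Psi}{}^2 \leq \tfrac{1}{6} \, d \mu \, |Z| \log Q.
\end{equation}

\subsection{Applying the Hodge index theorem}

Consider the adelic divisor of degree zero
\[
\ad{R} = \ad{D} - d^{-2} \beta^* \ad{Z}.
\]

\begin{lemma}\label{lem:bias}
We have $\ad{R} \cdot \ad{\Psi} \geq \frac{1}{4} |Z| \log Q$.
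\end{lemma}

\begin{proof}
Fix $v \mid p$, and put $\kappa = \int \psi_v \, c_1(\ad{Z})_v$. The measure $c_1(\ad{b})_v$ is the Dirac mass at the point which reduces to the generic point of the special fiber, where the universal curve is ordinary. Thus $\kappa$ is the sum of $\psi_v$ over a geometric fiber of $\varphi$ with ordinary reduction. In such a fiber, each $C_i$ meets the formal group non-trivially for a proportion $1/(p+1)$ of the points. By Lemma \ref{lem:psi},
\[
\Bigl(1 - \frac{2}{p+1}\Bigr) |Z| \log Q \leq \kappa \leq |Z| \log Q.
\]
We claim that
\begin{equation}\label{eq:claim}
\int \Psi_v \, c_1(\ad{D})_v \geq \Bigl(1 - \frac{4}{p+1}\Bigr) |Z| \log Q.
\end{equation}

Suppose that $E$ is supersingular at $v$. By Lemma \ref{lem:inertia} and \eqref{eq:inertia}, we have $y_1 \equiv y_2$ at every point of $D$, and hence wherever $g_v \neq 0$. So $\Psi_v = \psi_v \circ \beta$ on the support of $c_1(\ad{D})_v$, and the integral equals $\kappa$.

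Suppose that $E$ is ordinary at $v$. Then $\Psi_v$ is locally constant above the residue disc of $b$, so $\langle g_v, \Psi_v \rangle = 0$ and the integral equals $\Psi_v(D)$. By Lemma \ref{lem:inertia}(1), for a proportion at least $1 - 4/(p+1)$ of the pairs $(\xi_1, \xi_2) \in Z$, both subgroups meet the formal group trivially and $\xi_2 \in I\xi_1$. At the corresponding points of $D$, we have $\Psi_v = \log Q$. This proves \eqref{eq:claim}.

Finally, we have $d^{-2} \int \Psi_v \, c_1(\beta^* \ad{Z})_v = \kappa/d$. As $d \geq 2$ and $p \geq 17$, we obtain
\[
\int \Psi_v \, c_1(\ad{R})_v \geq \Bigl(1 - \frac{4}{18} - \frac{1}{2}\Bigr) |Z| \log Q \geq \tfrac{1}{4} |Z| \log Q,
\]
and it remains to average over $v \mid p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By the projection formula and Lemma \ref{lem:horizontal},
\[
-\ad{R}{}^2 = d^{-2} \ad{Z}{}^2 - \ad{D}{}^2 \leq |Z| \bigl( |\ad{b}{}^2| + 9\tau(n) \bigr).
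\]
Lemma \ref{lem:connected} allows us to apply Theorem \ref{thm:hodge} to $\ad{R}$ and $\ad{\Psi}$. Together with Lemma \ref{lem:bias} and \eqref{eq:energy}, this gives
\[
\tfrac{1}{16} |Z|^2 (\log Q)^2 \leq |Z| \bigl( |\ad{b}{}^2| + 9\tau(n) \bigr) \cdot \tfrac{1}{6} \, d\mu \, |Z| \log Q.
\]
Therefore $\log Q \leq 3 \mu |G| \bigl( |\ad{b}{}^2| + 9\tau(n) \bigr)$, and \eqref{eq:main} follows from \eqref{eq:b}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Irreducibility of fibers}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\theta$ be the permutation representation of $\SL_2(\Z)$ on the cosets of $\Gamma$. Choose $N \geq 3$ such that $\theta$ is trivial on $\begin{bsmallmatrix} 1 & N \\ 0 & 1 \end{bsmallmatrix}$ and $G = \theta(\Gamma(N))$ is as small as possible. Then $\theta : \Gamma(N) \to G$ is purely noncongruence, and $\Gamma^c = \Gamma \cdot \Gamma(N)$. The associated cover $\widetilde{P} \to X(N)$ is unramified at the cusps, and hence \'etale. We enlarge $K$ so that Theorem \ref{thm:core} applies and the maps $\widetilde{P} \to X_\Gamma$ and $X(N) \to X_{\Gamma^c}$ are defined over $K$.

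Let $x \in X_{\Gamma^c}(\Kbar)$ be $n$-isogenous to $E$, and lift it to $x' \in X(N)(\Kbar)$. As $j(x) \notin \{0, 1728\}$, the fiber $\pi^{-1}(x)$ is reduced. As $\Gamma^c = \Gamma \cdot \Gamma(N)$, the fiber of $\widetilde{P}$ above $x'$ maps onto it. So if $\pi^{-1}(x)$ is reducible over $K(x)$, then the fiber above $x'$ is reducible over $K(x')$, and Theorem \ref{thm:core} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:composite} and Theorem \ref{thm:prime}]
Let $n \in \mathcal{N}$ with $n \geq 3$, and let $Q$ be the largest prime power dividing $n$. Then $\log Q \leq c(1 + \tau(n))$, and a bound on $Q$ gives a bound on $n$. In case (1), we have $\tau(n) \leq m$. In case (3), we have $\tau(n) = o(\log Q)$. In both cases $Q$ is bounded. Theorem \ref{thm:prime} follows from (1) with $m = 1$.

For (2), Mertens' estimate gives $\tau(n) \leq \log\log n + O(1)$. Thus, for some $a > 1$ and all large $B$, every $n \leq B$ in $\mathcal{N}$ has all its prime factors below $(\log B)^a$. By Rankin's bound, there are at most $B^{1 - 1/a + o(1)}$ such integers.
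\end{proof}

\subsection{Open images}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $\Delta$ be the geometric image of $\rho$, and let $\Delta_0$ be the intersection of the closures of the images of all congruence subgroups. Then $\Delta/\Delta_0$ is an $r$-adic Lie quotient of $\widehat{\Gamma}(N)$. The prime-to-$r$ part of $\widehat{\Gamma}(N)$ has finite image in it, since it has a basis of open subgroups which are topologically generated by pro-$q$ groups with $q \neq r$. So the Lie algebra of $\Delta/\Delta_0$ is $0$ or $\mathfrak{sl}_2(\Q_r)$, and by hypothesis $\Delta/\Delta_0$ is finite.

Replacing $N$ by a multiple and $K$ by a finite extension replaces the image of $\rho$ by an open subgroup. We may thus assume that $\Delta = \Delta_0$ and that $E[N]$ is rational. Let $\Pi$ be the image of $\rho$. We show that $\rho(G_{K(x)}) = \Pi$ for large $\ell$.

As in Serre's argument \cite[\S 10.6]{SeMW}, the Frattini subgroup $\Phi$ of $\Pi$ is open, and it suffices to prove surjectivity onto $\Pi/\Phi$. Let $G$ be the image of $\Delta$ in $\Pi/\Phi$. The map $\Gamma(N) \to G$ is purely noncongruence. After passing to a higher level and a larger field, it defines a cover as in Theorem \ref{thm:core}. Hence the image of $G_{K(x)}$ contains $G$ for all large $\ell$.

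The quotient $(\Pi/\Phi)/G$ is the Galois group of a finite extension $K'/K$. For $\ell \nmid N$, the field $K(x)$ is contained in the field of definition of a subgroup of order $\ell$ of $E$. By Serre's theorem, $G_{K'}$ permutes these subgroups transitively for all large $\ell$. Thus $K(x)$ is linearly disjoint from $K'$, and $G_{K(x)}$ surjects onto $\Pi/\Phi$.
\end{proof}

\end{document}
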